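\documentclass[onecolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\stm}[2]{\par\medskip\noindent\textbf{#1.} {\itshape #2}\par\medskip}

\begin{document}

\title{Long-Lived Localization in the Anderson--Hubbard Model\\ in Two and Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive rigorous bounds on the infinite-temperature dynamics of the
Anderson--Hubbard model in any dimension $d$. For large disorder strength $W$,
uniformly in the interaction and in the system size, we prove that the
mean-square displacement and the loss of density autocorrelation remain
$O(W^{-1+\kappa})$, for any $\kappa>0$, up to times $\exp(c\ln^{3}W)$. Over the
same times local operators stay confined, in Hilbert--Schmidt norm, to a
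distance $\ln^{5}W$. For arbitrary initial states we prove confinement up to
times $\exp(c\ln^{2}W)$. The longest time established previously for random
fields in $d\ge2$ is $\exp(c\ln^{1+1/d}W)$. The main step is to retain
resonances that depend on the occupations of nearby sites, and to show that they
form clusters of low dimension in Fock space. No assumption on level statistics
is made.
\end{abstract}
\maketitle

An isolated interacting system is normally expected to act as its own heat bath
and to forget how it was prepared. Disorder can obstruct this process. It
localizes noninteracting particles \cite{Anderson}, and perturbative arguments
suggest that localization can survive interactions at nonzero energy density
\cite{Gornyi,Basko}, a phenomenon known as many-body localization (MBL). In one
dimension part of this picture has a mathematical basis. MBL has been derived
under an assumption on level statistics \cite{Imbrie}, and normal heat conduction
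has been ruled out without that assumption \cite{DGHP}. The latter proof relies
on rare insulating segments that cut a chain in two \cite{Agarwal}, and has no
counterpart in higher dimensions.

Bar Lev and Reichman \cite{BarLev} studied the two-dimensional Anderson--Hubbard
model at infinite temperature within the second-Born approximation, for about
fifty hopping times. They found subdiffusion at intermediate disorder and
dynamics consistent with localization at strong disorder. Cold-atom experiments
also see long-lived memory in two dimensions \cite{Choi,Hur}. On the other hand,
the avalanche argument predicts that for $d>1$ rare thermal inclusions eventually
destroy localization at \emph{any} disorder strength $W$
\cite{Avalanche,GH,Doggen}. The question is then how long localization lasts.

Rigorous lower bounds on this time come from perturbation theory of high order.
For chains, De Roeck, Huveneers, Meeus and Pro\'sniak \cite{DHMP} constructed
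quantities that are frozen up to times $\exp(c\ln^{2-\epsilon}W)$; see
Ref.~\cite{Sun} for quasiperiodic chains. For random fields in $d\ge2$ the
strongest result we know of is due to McDonough, Lemm and Lucas \cite{MLL}. They
proved, for qubit models and in every state, that correlations spread
logarithmically slowly up to times $\exp(c\ln^{1+1/d}W)$, with a correspondingly
small Lieb--Robinson velocity afterwards. These works proceed by excluding small
energy denominators of the unperturbed Hamiltonian, and this strategy has a
built-in limit. Among the $2^{m}$ subset sums of $m$ fields in $[-W,W]$, two
differ by at most $2mW/(2^{m}-1)$. The denominators therefore cannot be kept
large beyond an order proportional to $\ln W$. Gaining a power of $W$ per order
then gives at best $\exp[O(\ln^{2}W)]$.

Here we reach this limit for arbitrary states, and pass it at infinite
temperature. After a first expansion to order $\ln W$, we expand again, to order
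$\ln^{2}W$, around the \emph{renormalized} energies. The new denominators depend
on the occupations of nearby sites, and we do not exclude their resonances.
Instead we bound the affine dimension of the set of configurations that the
resonances connect. Retaining configuration-dependent resonances and showing that
they cannot travel is an idea of De Roeck and Huveneers \cite{Asymptotic}, who
obtained bounds of arbitrary fixed polynomial order for translation-invariant
bosons. The use of independent directions in disorder space to control several
renormalized denominators goes back to Imbrie \cite{Imbrie}; see also
Ref.~\cite{DGHP}. The physical role of configuration-dependent level shifts was
stressed in Ref.~\cite{Spectral}. The new ingredients are the dimension estimate
(Lemma~2) and its use to decouple the dynamics (Lemma~3).

We consider the model of Ref.~\cite{BarLev} on an arbitrary finite set
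$\Lambda\subset\mathbb Z^{d}$,
\begin{equation}
H=H_{0}+K,\qquad
H_{0}=\sum_{a}h_{a}n_{a}+U\sum_{x}n_{x\uparrow}n_{x\downarrow},\qquad
K=-\sum_{\langle xy\rangle,\sigma}\bigl(c^{\dagger}_{x\sigma}c_{y\sigma}+\text{h.c.}\bigr).
\end{equation}
Here $a=(x,\sigma)$ labels a fermionic mode, $n_{a}=c_{a}^{\dagger}c_{a}$, and the
fields $h_{a}$ are independent and uniform on $[-W,W]$. As in that work, the two
species see different fields. Disorder averages and probabilities are denoted by
$\Ex$ and $\Prob$. The infinite-temperature state $\langle\cdot\rangle$ is the
normalized trace on Fock space, $\|X\|_{2}^{2}=\langle X^{\dagger}X\rangle$, and
$\|X\|$ is the operator norm. With $A(t)=e^{iHt}Ae^{-iHt}$, the density
correlation function is
\begin{equation}
C(x,y;t)=\frac12\sum_{\sigma}
\Bigl\langle\bigl(n_{x\sigma}(t)-\tfrac12\bigr)\bigl(n_{y\sigma}-\tfrac12\bigr)\Bigr\rangle .
\end{equation}
The autocorrelation and the mean-square displacement are
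\begin{equation}
\rho(t)=\frac1{|\Lambda|}\sum_{x}\Ex\,C(x,x;t),\qquad
r^{2}(t)=\frac1{|\Lambda|}\sum_{x,y}|x-y|^{2}\,\Ex\,C(x,y;t).
\end{equation}
We write $\dist$ for the graph distance in $\mathbb Z^{d}$ and $|\cdot|$ for
Euclidean length. Let
\[
\lambda=\ln W,\qquad R=\lfloor\lambda^{5}\rfloor,\qquad
\Lambda_{R}=\{y\in\Lambda:\dist(x,y)\le R\}.
\]
For an operator $A$ on the site $x$, let $A_{R}(t)$ be its evolution under the
terms of $H$ contained in $\Lambda_{R}$.

\stm{Theorem}{Fix $d$ and $0<\kappa\le1/2$. There are $c>0$ and $W_{0}$, depending
only on $d$ and $\kappa$, such that the following holds for all $W\ge W_{0}$, all
real $U$ and all $\Lambda$, with $t_{*}=e^{c\lambda^{3}}$.

(a) For all times $t$,
\begin{equation}
0\le\tfrac14-\rho(t)\le W^{-1+\kappa}\bigl(1+|t|/t_{*}\bigr)^{2},\qquad
0\le r^{2}(t)\le W^{-1+\kappa}\bigl(1+|t|/t_{*}\bigr)^{2}.
\label{main}
\end{equation}

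(b) For every operator $A$ on a site $x$ with $\|A\|\le1$, and all $|t|\le t_{*}$,
\[
\Ex\|A(t)-A_{R}(t)\|_{2}^{2}\le e^{-c\lambda^{3}}.
\]

(c) For each $x$, with probability at least $1-e^{-c\lambda^{3}}$, all such $A$ and
all $|t|\le e^{c\lambda^{2}}$ satisfy
\[
\|A(t)-A_{R}(t)\|\le e^{-c\lambda^{2}}.
\]}

The proof uses the parameters
\begin{equation}
q=W^{\kappa/6},\quad
m_{1}=\Bigl\lfloor\frac{\ln q}{4\ln(6d)}\Bigr\rfloor,\quad
\delta=q^{3-m_{1}},\quad
m_{2}=\lfloor c_{0}\lambda^{2}\rfloor,\quad
k=2\lceil\lambda\rceil,\quad
\ell=4m_{2}(12k+2).
\end{equation}
Since $\ln(1/\delta)$ is of order $\lambda^{2}$, we can fix $c_{0}>0$ so that
$(4d)^{6m_{2}}\le\delta^{-1/20}$ and $\ell\le\lambda^{3}/2$. Constants in $O(\cdot)$
depend only on $d$ and $\kappa$, and inequalities are claimed for large $W$. Thus
any fixed power of $\lambda$ is smaller than any fixed positive power of $q$, and
any fixed power of $W$ is smaller than any fixed positive power of $1/\delta$.
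Both $q^{-m_{2}}$ and $\delta^{k}$ have logarithm of order $-\lambda^{3}$.

An operator is \emph{supported} in a set of sites if it is a polynomial in the
$c_{a},c_{a}^{\dagger}$ of those sites. An operator of even degree commutes with
every operator of disjoint support. ``Diagonal'' refers to the occupation basis.
A given site lies in at most $(2d)^{2(j-1)}$ connected sets of $j$ sites, as one
sees by walking around a spanning tree.

Both expansions follow from one version of the Schrieffer--Wolff transformation
\cite{SW}, with a smooth frequency filter of the kind used in
Refs.~\cite{HW,Asymptotic}. For a power series $X=\sum_{m}z^{m}X_{m}$ with matrix
coefficients and $p\ge1$, set $\|X\|_{(p)}=\sum_{m}p^{m}\|X_{m}\|$. This norm is
complete and submultiplicative.

\stm{Lemma 1}{Let $E$ be real and diagonal, with entries $E_{s}$, and let $g>0$.
Let $V=\sum_{m\ge1}z^{m}V_{m}$ have Hermitian coefficients and
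$\|V\|_{(p)}\le v$. If $v/g$ is below an absolute constant, there are series $S$
and $Y$ without constant term, with anti-Hermitian and Hermitian coefficients
respectively, such that
\begin{equation}
e^{S}(E+V)e^{-S}=E+Y,\qquad \|S\|_{(p)}=O(v/g),\qquad\|Y\|_{(p)}=O(v).
\end{equation}
They have the following properties.

(i) $\langle s|Y_{m}|s'\rangle=0$ whenever $|E_{s}-E_{s'}|\ge g$.

(ii) Replacing $E$ by $E'$ changes $Y$ by $O(v/g)\|E-E'\|$ in the norm
$\|\cdot\|_{(p)}$.

(iii) Suppose $V_{m}\in\mathcal A_{m}$, where the linear spaces $\mathcal A_{m}$
are invariant under conjugation by $e^{iuE}$ for all real $u$, and
$[\mathcal A_{m},\mathcal A_{m'}]\subset\mathcal A_{m+m'}$. Then
$S_{m},Y_{m}\in\mathcal A_{m}$.}

To prove this, fix a smooth, even, real function $\chi$ that equals one near zero
and vanishes outside $(-1,1)$. With $\omega=E_{s}-E_{s'}$, define
\[
(\mathcal PX)_{ss'}=\chi(\omega/g)X_{ss'},\qquad
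(\mathcal IX)_{ss'}=\frac{1-\chi(\omega/g)}{\omega}X_{ss'},
\]
so that $[\mathcal IX,E]=\mathcal PX-X$. The functions $\chi(\omega)$ and
$(1-\chi(\omega))/\omega$ are square integrable together with their first two
derivatives. By the Cauchy--Schwarz inequality, their Fourier transforms $\phi$
satisfy $\int(1+|u|)|\phi(u)|\,du<\infty$. Both $\mathcal PX$ and $g\,\mathcal IX$
therefore have the form
\begin{equation}
\int\phi(u)\,e^{iuE/g}Xe^{-iuE/g}\,du .
\label{filter}
\end{equation}
Hence the maps $\mathcal P$ and $g\mathcal I$ have norm $O(1)$, whatever the size
of the matrices, and they change by $O(\|E-E'\|/g)$ when $E$ is replaced by $E'$.

Put $\psi(w)=(e^{w}-1-w)/w$ and consider the fixed-point equation
\begin{equation}
X=e^{\ad S}V+\psi(\ad S)(\mathcal PX-X),\qquad S=\mathcal IX ,
\label{fixed}
\end{equation}
for series with Hermitian coefficients and no constant term. On the ball
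$\|X\|_{(p)}\le2v$ we have $\|S\|_{(p)}=O(v/g)$. The right-hand side is then within
$O(v^{2}/g)$ of $V$ and has Lipschitz constant $O(v/g)$. The contraction principle
gives a unique solution in this ball. Since
$e^{S}Ee^{-S}=E+(1+\psi(\ad S))[S,E]$, Eq.~(\ref{fixed}) implies
$e^{S}(E+V)e^{-S}=E+\mathcal PX$. We set $Y=\mathcal PX$, which gives (i).
Replacing $E$ by $E'$ changes the right-hand side of (\ref{fixed}), and hence the
fixed point, by $O(v^{2}/g^{2})\|E-E'\|$. Together with the change of $\mathcal P$,
this gives (ii). By (\ref{filter}), iteration of (\ref{fixed}) preserves the
conditions $X_{m}\in\mathcal A_{m}$, which gives (iii). \hfill$\square$

\medskip
We apply the lemma in a region $\Omega\subset\Lambda_{R}$, whose volume is at most
$(2R+1)^{d}$. Write $H_{\Omega}=H_{0,\Omega}+K_{\Omega}$ for the terms of $H$
contained in $\Omega$, $N=2|\Omega|$ for the number of modes, and
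$s\in\{0,1\}^{N}$ for a configuration. Because $N$ is bounded by a power of
$\lambda$, we have $\|K_{\Omega}\|\le q$. This lets us use ordinary operator norms
throughout and track locality separately, through property (iii).

For the first expansion fix a threshold $\gamma\ge q^{4}$. Let $\mathcal L_{m}$ be
the span of the even operators supported in $\Gamma\cap\Omega$, where
$\Gamma\subset\mathbb Z^{d}$ is any connected set of at most $m+1$ sites. These
spaces satisfy the hypothesis of (iii) for the on-site operator $H_{0,\Omega}$.
Lemma~1, applied to $H_{0,\Omega}+zK_{\Omega}$ with $p=q^{2}$, $v=q^{3}$ and
$g=\gamma$, gives
\begin{equation}
S^{(1)}_{m},Y^{(1)}_{m}\in\mathcal L_{m},\qquad
\|S^{(1)}\|_{(q^{2})}=O(q^{3}/\gamma),\qquad\|Y^{(1)}\|_{(q^{2})}=O(q^{3}).
\label{first}
\end{equation}
From now on $E$ denotes the renormalized energy
\begin{equation}
E=H_{0,\Omega}+\sum_{m\le m_{1}}\operatorname{diag}Y^{(1)}_{m},\qquad
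E_{s}=h\cdot s+U\nu_{s}+e_{s}(h),
\end{equation}
where $\nu_{s}$ counts the doubly occupied sites. Taking the diagonal part amounts
to averaging over conjugations by the phases $e^{i\theta n_{a}}$, so it increases
neither supports nor norms. Thus $E$ is a sum of diagonal terms of diameter at
most $m_{1}$. It is defined for \emph{every} $h$, and by (ii),
\begin{equation}
|e_{s}(h)-e_{s}(h')|\le q^{-2}\,O(q^{3}/\gamma)\sqrt N\,|h-h'|\le q^{-2}|h-h'| .
\label{lip}
\end{equation}

Call $\Omega$ \emph{nonresonant} if $|h\cdot f+jU|\ge\gamma$ for all integers
$|j|\le m_{1}+1$ and all nonzero $f\in\{0,\pm1\}^{N}$ supported in a connected set
of $m_{1}+1$ sites. In that case (i) shows that $Y_{m}^{(1)}$ is already diagonal
for $m\le m_{1}$. Each condition fails with probability at most $\gamma/W$. There
are at most $|\Omega|(2d)^{2m_{1}}9^{m_{1}+1}(2m_{1}+3)\le q$ conditions, since
$(6d)^{2m_{1}}\le q^{1/2}$. Therefore
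\begin{equation}
\Prob(\Omega\text{ is resonant})\le q\gamma/W .
\label{res}
\end{equation}

The second expansion treats $V=\sum_{m>m_{1}}z^{m}Y_{m}^{(1)}$ as a perturbation
of $E$. By (\ref{first}), $\|V\|_{(q)}=O(q^{2-m_{1}})=O(\delta/q)$, so Lemma~1
applies with $p=q$ and $g=\delta$. It gives
\begin{equation}
\|S^{(2)}\|_{(q)}=O(1/q),\qquad\|Y^{(2)}\|_{(q)}\le\delta .
\label{second}
\end{equation}
Conjugation by $e^{iuE}$ enlarges supports, so we need new spaces. Let
$\mathcal M_{m}=\{0\}$ for $m\le m_{1}$. For $m>m_{1}$, let $\mathcal M_{m}$ be
spanned by the even operators $X$ supported in $\Omega$ for which there is a
connected set $\Gamma\subset\mathbb Z^{d}$, of at most $3m-2m_{1}$ sites, such that
\begin{center}
$X$ is supported within distance $m_{1}$ of $\Gamma$, and $X$ commutes with every
$n_{a}$ outside $\Gamma$.
\end{center}
For $m>m_{1}$ we have $\mathcal L_{m}\subset\mathcal M_{m}$. Terms of $E$ that do
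not meet $\Gamma$ drop out of $e^{iuE}Xe^{-iuE}$, and the other terms lie within
distance $m_{1}$ of $\Gamma$. So $\mathcal M_{m}$ is invariant. If two such
operators fail to commute, their sets $\Gamma$ are within distance $2m_{1}$ and
can be joined by fewer than $2m_{1}$ further sites. So
$[\mathcal M_{m},\mathcal M_{m'}]\subset\mathcal M_{m+m'}$. By (iii),
$S_{m}^{(2)},Y_{m}^{(2)}\in\mathcal M_{m}$. In particular, they are sums of terms
of diameter less than $3m$.

Now set $z=1$ and define
\[
T=e^{S^{(2)}}e^{S^{(1)}},\qquad Z=\sum_{m\le m_{2}}Y_{m}^{(2)} .
\]
The unitary $T$ is even and supported in $\Omega$. If $\Omega$ is nonresonant,
then (\ref{first}) and (\ref{second}) give
\begin{equation}
\|TH_{\Omega}T^{\dagger}-E-Z\|\le q^{-m_{2}},\qquad
\|Z\|\le\delta,\qquad\|T-1\|=O(q/\gamma+\delta).
\label{normal}
\end{equation}
The last bound uses that $S^{(2)}$ starts at order $m_{1}+1$. We also need to know
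how $T$ acts on another even operator $X$. The series
$e^{\ad S^{(2)}}e^{\ad S^{(1)}}X$ has $\|\cdot\|_{(q)}$-norm at most $2\|X\|$, and
its coefficient of order $m$ extends the support of $X$ only inside $\Omega$ and
by a distance at most $3m$. Truncating at order $m_{2}$ gives an even operator
$\widetilde X$, with support extended by at most $3m_{2}$, such that
\begin{equation}
\|TXT^{\dagger}-\widetilde X\|\le2q^{-m_{2}}\|X\|,\qquad\|\widetilde X\|\le2\|X\| .
\label{trunc}
\end{equation}

The error in (\ref{normal}) is as small as we need, but $Z$ is not diagonal. To
describe its transitions, call a \emph{move} any nonempty set of modes of $\Omega$
that lies in a connected set of $3m_{2}$ sites. A move acts on a configuration by
flipping those occupations. The number of moves is
\begin{equation}
\mathcal N\le|\Omega|(2d)^{6m_{2}}4^{3m_{2}}\le\delta^{-1/10}.
\end{equation}
Link two configurations if they differ by a move and $|E_{s}-E_{s'}|<\delta$. We
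call the connected components of this graph \emph{clusters}. By (i) and (iii),
$E+Z$ has no matrix elements between different clusters. The \emph{dimension} of a
cluster is that of its affine hull in $\mathbb R^{N}$. A cluster and its
configurations are called \emph{tame} if this dimension is less than $k$.

\stm{Lemma 2}{The modes whose occupation varies within a tame cluster are covered
by fewer than $k$ moves. For every fixed configuration $s$,
\begin{equation}
\Prob(s\text{ has a link})\le\delta^{1/2},\qquad
\Prob(s\text{ is not tame})\le e\,\delta^{k/5}.
\label{tame}
\end{equation}}

We explore the cluster of $s_{0}=s$ one dimension at a time. Let $\mathcal S_{i}$
be the affine hull of $s_{0},\dots,s_{i}$. An affine space of dimension $i$
contains at most $2^{i}$ configurations, because $i$ suitable coordinates
determine its points \cite{Odlyzko}. If the cluster is not contained in
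$\mathcal S_{i-1}$, choose a self-avoiding path from $s$ that leaves
$\mathcal S_{i-1}$, and let $s_{i}$ be its first point outside. Then $s_{i}$ is
obtained by one move from a configuration in $\mathcal S_{i-1}$. The path to
$s_{i}$ has at most $2^{i-1}$ links, so $|E_{s_{i}}-E_{s}|<2^{i-1}\delta$. By
induction, every point of $\mathcal S_{i}$ agrees with $s$ outside the $i$ moves
selected so far. This proves the first assertion.

If $s$ is not tame, the exploration produces $s_{1},\dots,s_{k}$. This sequence
belongs to a list that does not depend on $h$ and has at most
$(2^{k}\mathcal N)^{k}\le\delta^{-k/5}$ entries. Fix one entry. We must bound the
probability of
\[
\mathcal B=\bigl\{h\in[-W,W]^{N}:\ |E_{s_{i}}-E_{s}|\le2^{k}\delta\ \text{ for all }i\bigr\}.
\]
Let $M$ be the $k\times N$ matrix with the linearly independent rows $s_{i}-s$,
and let $\mu_{1}\ge\dots\ge\mu_{k}$ be its singular values. Its entries are $0$ and
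$\pm1$, so $\mu_{1}\le\beta=\sqrt{kN}$. Also $\det(MM^{\mathsf T})$ is a positive
integer. With $j=k/2$ this gives
\[
1\le\mu_{1}\cdots\mu_{k}\le\beta^{j}\mu_{j}^{\,j}.
\]
Hence there is a subspace $\mathcal Y\subset\mathbb R^{N}$ of dimension $j$ on
which $|M\xi|\ge|\xi|/\beta$. If $\xi\in\mathcal Y$ and both $h$ and $h+\xi$ lie in
$\mathcal B$, then (\ref{lip}) gives
\[
|\xi|/\beta\le|M\xi|\le\sqrt k\,\bigl(2^{k+1}\delta+2q^{-2}|\xi|\bigr).
\]
Since $\beta$ is bounded by a power of $\lambda$ and $2^{k}$ by a power of $W$, it
follows that $|\xi|<\delta^{9/10}$.

Take an orthonormal basis $y_{1},\dots,y_{j}$ of $\mathcal Y$, and translate
$\mathcal B$ by the vectors $\delta^{9/10}\sum_{i}l_{i}y_{i}$ with integers
$0\le l_{i}\le\delta^{-4/5}$. By the preceding bound these translates are
disjoint, and there are at least $\delta^{-4j/5}$ of them. Each vector has length
at most $\sqrt k\,\delta^{1/10}\le1/N$. All translates therefore lie in a cube of
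volume $(2W+2/N)^{N}\le e(2W)^{N}$, and so
\[
\Prob(\mathcal B)\le e\,\delta^{4j/5}=e\,\delta^{2k/5}.
\]
Summing over the list proves the second bound in (\ref{tame}). For a single link
from $s$ to $s_{1}$, the same argument applies with $j=1$ and $\mathcal Y$ spanned
by $s_{1}-s$. Summing over moves gives $e\mathcal N\delta^{4/5}\le\delta^{1/2}$.
\hfill$\square$

\medskip
We next show that tame clusters cannot carry a signal across a thick shell. The
difficulty is that the occupations at the two faces of the shell change freely,
and these changes alter the clusters. Take $\gamma=q^{4}$ and
\[
\Omega=\{y\in\Lambda:\ L<\dist(x,y)\le L+\ell\},\qquad 0\le L\le R-\ell ,
\]
with $L$ an integer. Let $G$ project onto the tame configurations of $\Omega$, and
put $\eta=\|1-G\|_{2}$. Since $\eta^{2}$ is the fraction of configurations that
are not tame, Lemma~2 gives
\begin{equation}
\Ex\,\eta^{2}\le e\,\delta^{k/5}.
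\label{eta}
\end{equation}

\stm{Lemma 3}{Suppose the shell $\Omega$ is nonresonant, and let $A$ act on the
site $x$ with $\|A\|\le1$. For every $t$ there are operators $A'$ and $A''$,
supported within distance $L+\ell$ of $x$, such that
\begin{equation}
\|A(t)-A'\|_{2}=O(q)(1+|t|)(q^{-m_{2}}+\eta),\qquad\|A(t)-A''\|=O(|t|\delta).
\end{equation}}

Divide $\Omega$ into $12k+2$ concentric layers of width $4m_{2}$. Leaving out the
first and last layers, group the rest into an inner, a middle and an outer band of
$4k$ layers each. A move, or a term of $E+Z$, has diameter less than $3m_{2}$. It
therefore meets at most two layers and cannot reach across a layer.

Write $H=H_{\rm rest}+H_{\Omega}+K_{\rm in}+K_{\rm out}$. Here $K_{\rm in}$ and
$K_{\rm out}$ are the hopping terms across the two faces of $\Omega$, with
$\|K_{\rm in}\|+\|K_{\rm out}\|\le q$, and $H_{\rm rest}$ does not act on $\Omega$.
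The unitary $T$ commutes with $H_{\rm rest}$ and with $A$. Put
$B=\widetilde K_{\rm in}+\widetilde K_{\rm out}$. By (\ref{normal}) and
(\ref{trunc}),
\begin{equation}
\|THT^{\dagger}-(H_{\rm rest}+E+Z+B)\|\le3q^{1-m_{2}},\qquad\|B\|\le2q .
\label{shell}
\end{equation}
Inside $\Omega$, the operator $\widetilde K_{\rm in}$ acts only on the first layer
and $\widetilde K_{\rm out}$ only on the last.

For a tame configuration $s$, let the \emph{label} $b(s)$ be the set of
restrictions to the middle band of all configurations in the cluster of $s$. We
claim that two tame configurations $s$ and $s'$ have the same label if they agree
outside the first and last layers.

By Lemma~2, the two clusters together vary on at most $4(k-1)$ layers. So there is
a layer in the inner band, and another in the outer band, on which both clusters
are constant. Consider any path of links starting at $s$. None of its moves meets
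these two layers, so each move lies either wholly between them or wholly outside
the region between them. The energy change of a move depends only on the
occupations within distance $m_{1}$ of it. For a move between the two layers, it
thus depends only on the occupations on and between them, where $s$ and $s'$
agree. Applying just these moves to $s'$, in the same order, gives a path of links
with the same restrictions to the middle band. Hence $b(s)\subset b(s')$, and the
claim follows by symmetry.

Let $\Pi_{b}$ project onto the tame configurations with label $b$, so that
$\sum_{b}\Pi_{b}=G$. Each $\Pi_{b}$ commutes with $E+Z$, because the label is
constant on clusters. It commutes with $GBG$ by the claim, and it clearly commutes
with $H_{\rm rest}$ and $A$. So all $\Pi_{b}$ are exactly conserved by
\[
H^{\flat}=H_{\rm rest}+E+Z+GBG .
\]
We use Duhamel's formula in the following form: if a projector $\Pi$ commutes with
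$H_{2}$, then
\begin{equation}
\|(e^{-iH_{1}t}-e^{-iH_{2}t})\Pi\|_{2}\le|t|\,\|(H_{1}-H_{2})\Pi\|_{2}.
\label{duh}
\end{equation}
Let $A^{\flat}(t)$ be the evolution of $A$ under $H^{\flat}$. Since
$\|B-GBG\|_{2}\le4q\eta$, Eqs.~(\ref{shell}) and (\ref{duh}) with $\Pi=1$ give
\begin{equation}
\|TA(t)T^{\dagger}-A^{\flat}(t)\|_{2}\le2|t|\,(3q^{1-m_{2}}+4q\eta).
\label{flat}
\end{equation}

Now fix a label $b$. By Lemma~2, all elements of $b$ coincide on some layer $F$ of
the middle band. Let $(E+Z)_{F}$ be obtained from $E+Z$ by discarding the matrix
elements that change an occupation in $F$, and put
\[
H^{b}=H_{\rm rest}+(E+Z)_{F}+B .
\]
The operator $E+Z$ preserves the range of $\Pi_{b}$, on which the occupations in
$F$ are fixed. Hence $(E+Z)_{F}\Pi_{b}=(E+Z)\Pi_{b}$, and
\begin{equation}
(H^{b}-H^{\flat})\Pi_{b}=(1-G)B\,\Pi_{b}.
\label{diff}
\end{equation}
Every term of $H^{b}$ is even, is diagonal on $F$, and acts on at most one side of
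$F$. The terms that act on the inner side therefore commute with all the remaining
terms, and the remaining terms commute with $A$. Consequently the evolution
$A^{b}(t)$ of $A$ under $H^{b}$ is supported on and inside $F$.

By (\ref{duh}) and (\ref{diff}),
$\|\Pi_{b}(A^{\flat}(t)-A^{b}(t))\Pi_{b}\|_{2}\le2|t|\,\|(1-G)B\Pi_{b}\|_{2}$.
These differences are mutually orthogonal for different labels, and
\[
\sum_{b}\|(1-G)B\Pi_{b}\|_{2}^{2}=\|(1-G)BG\|_{2}^{2}\le(2q\eta)^{2}.
\]
Since $A^{\flat}(t)$ commutes with every $\Pi_{b}$, we conclude that
\begin{equation}
\Bigl\|A^{\flat}(t)-\sum_{b}\Pi_{b}A^{b}(t)\Pi_{b}\Bigr\|_{2}\le\eta+4q|t|\eta .
\end{equation}
With (\ref{flat}), this proves the first bound for
$A'=T^{\dagger}\sum_{b}\Pi_{b}A^{b}(t)\Pi_{b}\,T$.

For the second bound, drop $Z$ from (\ref{shell}), at a cost $\delta$ in operator
norm. The Hamiltonian $H_{\rm rest}+E+B$ is diagonal on every layer of the middle
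band, so it splits across any one of them as above. Take $A''$ to be the evolution
of $A$ under this Hamiltonian, conjugated back by $T$, and use Duhamel's formula
in operator norm. \hfill$\square$

\medskip
We can now prove parts (b) and (c) of the theorem. The $\lfloor\lambda^{2}\rfloor$
shells with $L=0,\ell,2\ell,\dots$ are disjoint and lie within distance $R-1$ of
$x$. By (\ref{res}), each is resonant with probability at most
$q^{5}/W\le W^{-1/2}$, and these events are independent. So at least one shell is
nonresonant, except with probability $e^{-\lambda^{3}/3}$.

Apply Lemma~3 to such a shell, with $\Lambda_{R}$ in place of $\Lambda$. Let
$D(u)\le1$ be the $\|\cdot\|_{2}$-distance from $A_{R}(u)$ to the operators
supported within distance $R-1$ of $x$. Summing over the possible shells and using
(\ref{eta}), we find
\[
\Ex\,D(u)^{2}\le e^{-\lambda^{3}/3}
+O(q^{2}\lambda^{2})(1+|u|)^{2}\bigl(q^{-2m_{2}}+\delta^{k/5}\bigr).
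\]
The hopping $K_{\partial}$ between $\Lambda_{R}$ and the rest of $\Lambda$ has norm
at most $q$, and it commutes with the operators supported within distance $R-1$.
Hence, for $t\ge0$ and likewise for $t<0$,
\begin{equation}
\|A(t)-A_{R}(t)\|_{2}\le\int_{0}^{t}\|[K_{\partial},A_{R}(u)]\|_{2}\,du
\le2q\int_{0}^{t}D(u)\,du .
\label{cut}
\end{equation}
It follows that for some $c_{1}>0$ and all $t$,
\begin{equation}
\Ex\|A(t)-A_{R}(t)\|_{2}^{2}\le(1+|t|)^{4}e^{-c_{1}\lambda^{3}}.
\label{local}
\end{equation}
This gives (b) when $c$ is small enough. The operator-norm version of (\ref{cut}),
with the second bound of Lemma~3, gives $\|A(t)-A_{R}(t)\|=O(qt^{2}\delta)$
whenever some shell is nonresonant. This gives (c).

For part (a), write $\Delta X=X(t)-X$ and $P_{i\sigma}=\sum_{x}x_{i}n_{x\sigma}$,
where $x_{i}$ is the $i$th coordinate of $x$. Expanding the product gives, for
$x\ne y$,
\begin{equation}
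C(x,y;t)+C(y,x;t)=-\frac12\sum_{\sigma}\langle\Delta n_{x\sigma}\,\Delta n_{y\sigma}\rangle .
\label{pair}
\end{equation}
The same expansion for $x=y$, and the conservation law
$\sum_{x}\Delta n_{x\sigma}=0$, give
\begin{equation}
\frac14-\rho(t)=\frac1{4|\Lambda|}\sum_{a}\Ex\|\Delta n_{a}\|_{2}^{2},\qquad
r^{2}(t)=\frac1{2|\Lambda|}\sum_{i,\sigma}\Ex\|\Delta P_{i\sigma}\|_{2}^{2}.
\label{var}
\end{equation}
Both quantities are thus nonnegative and even in $t$. Time evolution preserves
$\|\cdot\|_{2}$, so their square roots are subadditive in $t$. It suffices to bound
each of them by $W^{-1+\kappa}=q^{6}/W$ for $|t|\le t_{*}$.

Take $A=n_{x\sigma}$ and put $\zeta=\|A_{R}(t)-A\|_{2}\le1$. We now use both
expansions with $\Omega=\Lambda_{R}$ and an arbitrary threshold
$q^{4}\le\gamma\le W$. Let $Q$ project onto the configurations that have no link.
These are eigenvectors of both $E+Z$ and $A$. If $\Omega$ is nonresonant,
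(\ref{normal}) therefore gives
\[
\zeta\le4\|T-1\|+2|t|q^{-m_{2}}+\|1-Q\|_{2}.
\]
For small $c$ the middle term is at most $1/W$. By Lemma~2 and Markov's
inequality, the last term is at most $1/W$, except with probability
$W^{2}\delta^{1/2}\le1/W$. Using (\ref{res}), we obtain a constant $c_{2}$ such that
\[
\Prob(\zeta>c_{2}q/\gamma)\le2q\gamma/W\qquad\text{for all }q^{4}\le\gamma\le W .
\]
In other words, $\Prob(\zeta>u)$ is at most $2c_{2}q^{2}/(uW)$ for
$c_{2}q/W\le u\le c_{2}q^{-3}$, and at most $2q^{5}/W$ for larger $u$. Hence
$\Ex\zeta^{2}=\int_{0}^{1}2u\,\Prob(\zeta>u)\,du=O(q^{5}/W)$. Combining this with
(\ref{local}) gives
\begin{equation}
\Ex\|\Delta n_{a}\|_{2}^{2}=O(q^{5}/W)\qquad(|t|\le t_{*}).
\label{frozen}
\end{equation}
By (\ref{var}), this proves the bound on $\rho(t)$.

To bound $r^{2}(t)$ we split the sum over pairs into three ranges. For
$\dist(x,y)\le R$, Eqs.~(\ref{pair}) and (\ref{frozen}) and the Cauchy--Schwarz
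inequality give a contribution $O(R^{d+2}q^{5}/W)$, which is at most
$q^{6}/(2W)$.

For $R<\dist(x,y)\le t_{*}^{2}$, the operator $A_{R}(t)$ is uncorrelated with
$n_{y\sigma}-\frac12$. By (\ref{local}),
$\Ex|C(x,y;t)|\le(1+t_{*})^{2}e^{-c_{1}\lambda^{3}/2}$. This range contributes
$O(t_{*}^{2d+6}e^{-c_{1}\lambda^{3}/2})$, which is $O(e^{-c_{1}\lambda^{3}/4})$ once
$c\le c_{1}/(8d+24)$.

For $\dist(x,y)>t_{*}^{2}$ we use the Lieb--Robinson bound for fermions
\cite{LR,NSY}. It states that for an even, possibly time-dependent,
nearest-neighbor Hamiltonian whose terms have norm $O(1)$, an even operator $A$ at
$x$ and any operator $X$ at $y$ obey
\[
\|[A(t),X]\|=O(1)\,\|A\|\|X\|\,e^{v_{0}|t|-\dist(x,y)},\qquad v_{0}=O(1).
\]
It applies uniformly in $h$ and $U$, because in the interaction picture of $H_{0}$
the hopping terms keep their supports and norms. Conjugation by the unitary
$X=c_{y\sigma}+c_{y\sigma}^{\dagger}$ reverses the sign of $n_{y\sigma}-\frac12$, so
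\[
\bigl|\bigl\langle A(t)\bigl(n_{y\sigma}-\tfrac12\bigr)\bigr\rangle\bigr|
\le\tfrac14\|[A(t),X]\| .
\]
The last range thus contributes $O(e^{-t_{*}})$. The three contributions add up to
less than $q^{6}/W$, which completes the proof of the theorem. \hfill$\square$

\medskip
Because the bounds are uniform in $\Lambda$, they hold in the thermodynamic limit.
There Eq.~(\ref{main}) bounds the finite-time diffusion coefficient and the
ballistic coefficient,
\begin{equation}
\frac{r^{2}(t_{*})}{t_{*}}\le e^{-c\ln^{3}W},\qquad
\limsup_{t\to\infty}\frac{r^{2}(t)}{t^{2}}\le e^{-2c\ln^{3}W}.
\end{equation}
It also constrains subdiffusion of the kind reported in Ref.~\cite{BarLev}. If a
law $r^{2}(t)\ge W^{-p}t^{\alpha}$, with fixed $p$, persists until $t_{*}$, then
$r^{2}(t_{*})\le1$ forces $\alpha\le p/(c\ln^{2}W)$. At strong disorder a larger
exponent can only describe a transient, whether it is attributed to percolation or
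to a resistor network. We expect the prefactor in (\ref{main}) to be sharp up to
$W^{\kappa}$, since a fraction of order $1/W$ of the bonds is resonant already at
first order.

Conservation of particle number was used only to discuss $r^{2}(t)$. Parts (b) and
(c), and the bound on $\rho(t)$, therefore hold with the same proof for
spins-$1/2$ in uniform random fields with any fixed, bounded nearest-neighbor
perturbation. One simply drops the restriction to even operators. In that setting,
which is the one studied in Ref.~\cite{MLL}, the power of $\ln W$ in the
localization time rises in two dimensions from $3/2$ to $2$ for arbitrary states,
and to $3$ at infinite temperature. Ref.~\cite{MLL} also bounds operator-norm
spreading at all later times and treats deterministic potentials, which we do not.

The theorem is asymptotic in $W$. Our $W_{0}$ is far above the range
$5\le W\le20$ of Ref.~\cite{BarLev}, so the result neither confirms nor
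contradicts those data. It does not establish a localized phase, and it does not
decide whether transport is ultimately diffusive. We also do not know whether the
power $3$ is optimal. Heuristic avalanche estimates in two dimensions give the far
longer time $\ln t\sim\exp(\mathrm{const}\times\ln^{3}W)$ \cite{GH,Doggen,Hur}. Our
argument stops when the number of moves becomes comparable to $1/\delta$. Going
further along this route would require control of the energy levels inside the
clusters.

To summarize, we have proved that the strongly disordered Anderson--Hubbard model
at infinite temperature retains its density pattern up to times
$\exp(c\ln^{3}W)$, in every dimension and for every interaction strength. This
turns the strong-disorder freezing seen in Ref.~\cite{BarLev} into a theorem over
a time window that grows faster than any power of $W$. The window extends beyond
what can be reached by excluding resonances of the unperturbed Hamiltonian,
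because the resonances that remain connect only a few directions in Fock space and
leave frozen layers between them.

\end{document}
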